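# FREQUENCY-LOCKING WITHOUT NEGATIVE SCHWARZIAN: THE FAREY WEB AND THE EXACT FORCING ORDER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that the strands of the Farey web are ordered for every continuous bimodal circle map, and we determine exactly which locked frequencies force which others in this class. The forcing order is strictly weaker than the order of the Farey tree, even for trigonometric polynomials. Near a cubic critical map we recover the full Farey order with no condition on the Schwarzian derivative, and we bound the heights of the locking regions exponentially from both sides.

## 1. Introduction

In this note we find out what becomes of the Farey organization of frequency-locking when the negative Schwarzian hypothesis is removed. Under that hypothesis, Brucks and Tresser [BT] proved that if some translate of a bimodal circle map is locked at a rational frequency, then each frequency higher in the Farey tree is also locked by some translate. Brucks, Ringland and Tresser [BRT] (see also [BRT2]) strengthened this and derived it from a trichotomy for the strands of their *Farey web*. Special piecewise linear families are studied in [CGTU].

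We prove the trichotomy with no smoothness at all. The locking theorem is false in this generality, and we replace it by an optimal one: a locked frequency forces its older Farey parent and the ancestors of that parent, and nothing else in $(0,1)$. We then show that the original conclusions hold near the critical line in every $C^3$ bimodal family whose critical point there is cubic.

Section 2 contains the definitions and statements. Standard material is collected in Section 3, and the proofs occupy Section 4.

## 2. Summary of Results

A *lift* is a continuous map $F:\mathbb R\to\mathbb R$ with $F(x+1)=F(x)+1$. We put $F_a=F+a$, and $F^{[t]}=F^q-p$ for a fraction $t=p/q$ in lowest terms. We also write $p(t)$ and $q(t)$ for $p$ and $q$. The monotone bounds of $F$ are
$$\underline F(x)=\inf_{y\ge x}F(y),\qquad \overline F(x)=\sup_{y\le x}F(y).$$
A lift is *$\omega$-locked* if its rotation set $Rot(F)$ is $\{\omega\}$. Our main object is
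$$\Lambda(F)=\{\omega\in[0,1]\mid F_a\text{ is $\omega$-locked for some }a\}.$$

We call $F$ *bimodal* if, for some $C<K<C+1$, it is strictly decreasing on $[C,K]$ and strictly increasing on $[K,C+1]$, and $F(C)-F(K)<1$. The last condition costs nothing. If it fails, then for each $a$ there is an integer $k$ with $\underline F_a(C)\le C+k\le\overline F_a(C)$, so only integers can be locked.

Let $u\in(K-1,C)$ and $v\in(K,C+1)$ satisfy $F(u)=F(K)$ and $F(v)=F(C)$. These are the points $K^-$ and $C^+$ of [BRT]. Put $J=(u,v)$ and call $J+\mathbb Z$ the *fold*. The map $\underline F$ is constant on $[u,K]$, the map $\overline F$ is constant on $[C,v]$, and each equals $F$ elsewhere modulo 1.

A *$t$-cycle* of $F$ is the orbit of a fixed point of $F^{[t]}$, together with its integer translates. It is *clear* if it misses the fold. A clear cycle is a cycle of both monotone bounds, so a map having one is locked. Let $E_t$ be the set of $a$ for which $F_a$ has a clear $t$-cycle. Making $u$ fixed modulo 1 shows that $0,1\in\Lambda(F)$.

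Each fraction $t\in(0,1)$ is the Farey sum $r\oplus s$ of a unique pair of Farey neighbors $r<s$, its *parents*. The *older* parent is the one with the smaller denominator (either one if $t=\frac12$). We write $ir\oplus js$ for $\frac{ip(r)+jp(s)}{iq(r)+jq(s)}$. The *ancestors* of $\omega\in(0,1)$ are $0$, $1$, and the fractions $t=r\oplus s\neq\omega$ with $r<\omega<s$. They are the vertices above $\omega$ in the Farey tree.

**Definition 1.** For a fraction $t$, let $R(t)$ and $L(t)$ be the unique values of $a$ such that, respectively,
$$\underline F_a^{[t]}(u)=v\qquad\text{and}\qquad \overline F_a^{[t]}(v)=u.$$

These equations locate the strands $\mathcal R_t$ and $\mathcal L_t$ of the web on a horizontal line, as in the proof of [BRT, Theorem 1].

**Theorem 1.** *Let $F$ be bimodal and $t=r\oplus s$. For $j\ge0$ put $\mathsf R_j=R(r\oplus jt)$ and $\mathsf L_j=L(jt\oplus s)$. Then $t$ is of exactly one of the following types.*

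(1) $\quad\mathsf R_0<\mathsf R_1<\mathsf R_2<\cdots<\mathsf L_2<\mathsf L_1<\mathsf L_0$.

(2) $\quad\mathsf L_0\le\mathsf L_1\le\cdots$ *and* $\mathsf R_0\ge\mathsf R_1\ge\cdots$, *with* $\mathsf L_k<\mathsf R_j$ *for all* $j,k$.

(3) $\quad$*All the $\mathsf R_j$ and $\mathsf L_j$ are equal, and at this parameter $u$ and $v$ are consecutive points of a clear $t$-cycle.*

*We have $E_t=\bigcap_j[\mathsf R_j,\mathsf L_j]$, which is empty exactly for type (2). If $t$ is of type (1) or (3), then all its ancestors in $(0,1)$ are of type (1).*

**Remark 1.** The weak inequalities in (2) are necessary, also under negative Schwarzian. Just after a transition from type (3) to type (2) we have $\underline F_a^{[t]}(u)=\underline F_a^{[s]}(v)\in(u,K]$ at $a=\mathsf R_0$, whence $\mathsf R_j=\mathsf R_0$ for all $j$. Thus these strands merge above a tip. (With the itinerary conditions of [BRT, Definition 2], those with $j\ge1$ end there.) Case (2) of [BRT, Theorem 3] should be read with this amendment.

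In general a map can be locked without having a clear cycle. The following order takes this into account.

**Definition 2.** A number $\omega\in(0,1)$ *forces* $t=r\oplus s$ if $r<\omega<s$ and $\omega$ is a Farey neighbor of neither $r$ nor $s$. Let $\mathcal P(\omega)$ consist of $0$, $1$, $\omega$, and the fractions forced by $\omega$.

An irrational number forces all its ancestors in $(0,1)$. A fraction $m$ forces $r\oplus s$ exactly when both parents of $m$ lie in $(r,s)$. Hence $\mathcal P(m)$ consists of $0$, $1$, $m$, the older parent of $m$, and the ancestors of that parent. It contains all continued fraction convergents of $m$.

**Theorem 2.** *If $F$ is bimodal and $\omega\in\Lambda(F)\cap(0,1)$, then every fraction forced by $\omega$ is of type (1). In particular $\mathcal P(\omega)\subset\Lambda(F)$.*

**Theorem 3.** (i) *For each fraction $m\in(0,1)$ there is a bimodal $F$ with $\Lambda(F)=\mathcal P(m)$, such that $F(x)-x$ is a trigonometric polynomial and $F$ has exactly two critical points per period, both non-degenerate. The equality persists for all bimodal lifts uniformly close to $F$.*

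(ii) *For each irrational $\omega\in(0,1)$ and each neighborhood $W$ of $\omega$, there is a bimodal $F$ with $\mathcal P(\omega)\subset\Lambda(F)\subset\mathcal P(\omega)\cup W$.*

Thus $\omega\in\Lambda(F)$ implies $\omega'\in\Lambda(F)$ for all bimodal $F$ if and only if $\omega'\in\mathcal P(\omega)$. We do not determine which unions of the sets $\mathcal P(\omega)$ occur as $\Lambda(F)$.

**Example.** Measure length in units of $\frac1{16}$, and let $F$ be piecewise linear with vertices
$$(0,5),\ (1,14),\ (3,5),\ (4,10),\ (8,11),\ (9,14),\ (10,15),\ (14,16),\ (15,20),\ (16,21).$$
The orbit $4,10,15,20$ of $\underline F$ and the orbit $9,14,16,21$ of $\overline F$ show that $F$ is $\frac13$-locked. The map $F+3$ has the orbits $1,17$ and $3,8,14,19$, so its rotation set contains $[\frac13,1]$. Therefore no translate of $F$ is $\frac12$-locked.

**Remark 2.** Theorem 2 fails with four turning points. If $\Lambda(F)=\{0,\frac34,1\}$, then $\frac12F(2x)$ has the locked frequencies $0,\frac38,\frac12,\frac78,1$, although $\frac38$ forces $\frac13$.

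We turn to smooth maps. For a fraction $t=[0;k_1,\dots,k_n]$, written as a continued fraction with $k_n\ge2$, put $n(t)=n$.

**Theorem 4.** *Let $F_*$ be an increasing $C^3$ lift with exactly one critical point per period, at which $F_*'''>0$. There are a $C^3$ neighborhood $\mathcal U$ of $F_*$ and constants $D>1$ and $\theta,\lambda\in(0,1)$ such that the following hold for every bimodal $F\in\mathcal U$ and every fraction $t\in(0,1)$.*

(i) *$F_a$ is $t$-locked if and only if $a\in E_t$. This set is a segment of positive length for type (1), empty for type (2), and a point for type (3). Consequently, if $t\in\Lambda(F)$, then every ancestor of $t$ is locked on a segment of positive length.*

(ii) *If $|J|\le D^{-1}\theta^{n(t)}$, then $t\in\Lambda(F)$. If $t\in\Lambda(F)$, then $|J|\le D\lambda^{n(t)}$.*

In a $C^3$-continuous family passing through $F_*$, part (i) identifies the tips of the locking regions with type (3). It gives Theorems 2, 3 (as amended) and 4 of [BRT] in a whole strip above the critical line, for all frequencies at once. Part (ii) is a quantitative form of the statements about heights in [BRT, Theorem 5].

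**Corollary 1.** *In the family $x+a+\frac b{2\pi}\sin2\pi x$, let $h_t$ be the largest $b$ at which $t$-locking occurs. There are $D>1$ and $\theta,\lambda\in(0,1)$ such that, for all fractions $t\in(0,1)$,*
$$D^{-1}\theta^{2n(t)}\le h_t-1\le D\lambda^{2n(t)}.$$

## 3. Preparatory material on lifts

We write $\rho(G)$ for the rotation number of a non-decreasing lift $G$.

**Fact 1** [ALM, Section 3.7]. For every lift, $Rot(F)=[\rho(\underline F),\rho(\overline F)]$. For non-decreasing $G$ and integers $p$ and $q\ge1$, we have $\rho(G)\ge p/q$ iff $G^q(x)-p\ge x$ for some $x$, and likewise with both inequalities reversed. The iterates of $G$ and $\rho(G)$ are monotone in $G$, and $G_a^q\ge G^q+a$ for $a\ge0$.

**Fact 2** (see [BRT, Section 3]). Let $\cdots<x_0<x_1<\cdots$ be a $t$-cycle of a non-decreasing lift $G$, where $t=p/q=r\oplus s$. Then $G(x_k)=x_{k+p}$ and $x_k+1=x_{k+q}$. Hence $G^{[r]}(x_k)=x_{k+1}$ and $G^{[s]}(x_k)=x_{k-1}$, and the points of two distinct $t$-cycles of $G$ alternate.

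We call the intervals $[x_k,x_{k+1})$ the *gaps* of the cycle.

**Fact 3** [MS, Chapter I]. Let $p_j/q_j$, $-1\le j\le n=n(t)$, be the convergents of $t=p/q$, starting from $1/0$ and $0/1$. The numbers $q_jp-p_jq$ alternate in sign, and their absolute values satisfy $q=e_{-1}>e_0>\dots>e_{n-1}=1$ and $e_j>2e_{j+2}$. For $0\le j<n$, under $k\mapsto k+p$ on $\mathbb Z/q\mathbb Z$, a block of $e_j$ consecutive residues has $q_{j+1}$ disjoint successive images, and every residue enters the block within $2q_{j+1}$ steps.

**Fact 4** [MS, Chapters II and IV]. The Schwarzian $Sf=f'''/f'-\frac32(f''/f')^2$ satisfies $S(f\circ g)=(Sf\circ g)(g')^2+Sg$. Let $f'>0$ on an interval. If $Sf<0$, then $f'$ has no interior local minimum. If $Sf\le0$, then $f$ does not increase the cross-ratio
$$\chi=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)},\qquad x_1<x_2<x_3<x_4 .$$

**Definition 3.** A *filling* of a bimodal $F$ is a non-decreasing lift equal to $F$ off the fold.

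Both monotone bounds are fillings. There is also a homeomorphic filling between them: on $J$ take $\underline F+\frac{x-u}{v-u}(\overline F-\underline F)$.

Replacing $F(x)$ by $1-F(-x)$ exchanges $t$ with $1-t$ and left with right. This is what we mean below by symmetry.

## 4. Proofs

**Lemma 1.** *Let $G$ be a non-decreasing lift and $t=r\oplus s$. Suppose that $x<y$, $G^{[r]}(x)\ge y$ and $G^{[s]}(y)\le x$. Then $G^i([x,y])$ misses $(x,y)+\mathbb Z$ for $0<i<q(t)$.*

*Proof.* For $k\in\mathbb Z$ put $H=G^i-k$, and write $(k,i)=\mu(p(r),q(r))+\nu(p(s),q(s))$ with integers $\mu,\nu$. Exactly one of them is positive. If it is $\mu$, then $(G^{[s]})^{-\nu}H(x)=(G^{[r]})^\mu(x)\ge y$. Since $G^{[s]}$ maps $(-\infty,y)$ into itself, $H(x)\ge y$. If it is $\nu$, then $H(y)\le x$ in the same way. □

*Proof of Theorem 1.* Fix a homeomorphic filling $G$ between the monotone bounds. Write $A,B,M$ for $G_a^{[r]},G_a^{[s]},G_a^{[t]}$, so that $M=AB=BA$. Underlined and overlined letters denote the same iterates of $\underline F_a$ and $\overline F_a$.

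If some filling satisfies the hypotheses of Lemma 1 at the parameter $a$ with $(x,y)=J$, then the first $q(t)$ iterates of $u$ and of $v$ are the same for all fillings. Hence these hypotheses hold for one filling iff they hold for all, iff $\mathsf R_0\le a\le\mathsf L_0$.

We first show that
$$[\mathsf R_j,\mathsf L_k]\subset[\mathsf R_0,\mathsf L_0]\quad\text{for all }j,k,\tag{4}$$
where an interval with reversed ends is empty. Suppose $\mathsf R_j\le a\le\mathsf L_k$ and $a<\mathsf R_0$. Then $\underline A(K)=\underline A(u)<v\le\underline A\,\underline M^j(u)$. So $\underline M^j(u)>K$, which requires $\underline M(u)=\underline M(K)>K$. It follows that $\overline M^k(v)\ge K$, and so $\overline B(v)=\overline B(K)\le\overline B\,\overline M^k(v)\le u$. But then $\underline M(u)=\underline B\,\underline A(u)\le\overline B(v)\le u$, a contradiction. The case $a>\mathsf L_0$ is symmetric.

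Next we identify $E_t$. If a clear cycle has consecutive points $x\le u$ and $y\ge v$, then $\underline A\,\underline M^j(u)\ge y$ and $\overline B\,\overline M^j(v)\le x$. Thus $a\in[\mathsf R_j,\mathsf L_j]$ for all $j$.

Conversely, for $a$ in all these intervals we have $AM^j(u)\ge v$ and $BM^j(v)\le u$ for all $j$. If $M(u)\le u$, then $M^j(u)$ converges to a fixed point $x\le u$ of $M$ with $A(x)\ge v$, whose cycle is clear by Fact 2. The case $M(v)\ge v$ is symmetric. Otherwise $M(v)<v$ and $M(A(u))>A(u)$, so $M$ has a fixed point $y\in(v,A(u))$. Its predecessor $A^{-1}(y)$ is less than $u$, so its cycle is clear.

Let $U$ be the parameter at which $\underline M(u)=u$. There are three cases.

Suppose $\mathsf R_0=\mathsf L_0$. At this parameter $A(u)=v$ and $B(v)=u$, so $u$ and $v$ are consecutive points of a clear cycle. This gives (3).

Suppose $\mathsf R_0>\mathsf L_0$. At $U$ we have $\underline A(u)<v$, since otherwise $\underline B(v)\le u$ and $U\in[\mathsf R_0,\mathsf L_0]$. Hence every $\mathsf R_j$ exceeds $U$. At $\mathsf R_j$ we therefore have $\underline M(u)>u$ and $\underline A\,\underline M^{j+1}(u)\ge v$, so $\mathsf R_{j+1}\le\mathsf R_j$. Symmetry and (4) give (2).

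Suppose $\mathsf R_0<\mathsf L_0$. Then $M(u)=B(v)<u$ at $\mathsf R_0$, and $M(u)>B(v)=u$ at $\mathsf L_0$. So $\mathsf R_0<U<\mathsf L_0$. At $U$ the point $u$ is periodic with successor $A(u)>v$. Thus $U\in E_t$ and $\mathsf R_j<U\le\mathsf L_j$ for all $j$. At $a=\mathsf R_j$ we have $\underline M(u)<u$, so
$$\underline M(v)=\underline A\,\underline M^{j+1}(u)\le\underline A\,\underline M^j(u)=v .$$
If equality held, $v$ would lie on a cycle of $\underline F_a$ with predecessor $\underline B(v)<u$. That cycle would miss $[u,K]+\mathbb Z$, and so would equal its full preimage. This is impossible, because $u$ is eventually mapped into it. Hence $\mathsf R_{j+1}>\mathsf R_j$, and symmetry gives (1).

Finally, let $a\in[\mathsf R_0,\mathsf L_0]$ and $t\ne\frac12$. By symmetry assume that the younger parent is $r=r'\oplus s$. Then
$$\underline F_a^{[r']}(u)\ge\underline F_a^{[r']}(\underline B(v))=\underline A(v)=A(v)>A(u)\ge v .$$
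So $R(r')<a\le L(s)$, and $r$ is of type (1). Repeating this step reaches every ancestor in $(0,1)$. □

*Proof of Theorem 2.* Let $F_a$ be $\omega$-locked, let $\omega$ force $r\oplus s$, and put $\delta=q(r)\omega-p(r)>0$. There are integers $p'$ and $q'\ge1$ with $-\delta<q'\omega-p'<0$. For irrational $\omega$ this follows by density. For rational $\omega$ it holds because $\delta\ge2/q(\omega)$, as $\omega$ and $r$ are not neighbors. Thus
$$\frac{p(r)+p'}{q(r)+q'}<\omega<\frac{p'}{q'} .$$
If $\underline F_a^{[r]}(K)=\underline F_a^{[r]}(u)\le v$, then Fact 1 gives
$$K<\underline F_a^{q'}\big(\underline F_a^{[r]}(K)\big)-p'\le\overline F_a^{q'}(v)-p'=\overline F_a^{q'}(C)-p'<C,$$
which is false. So $R(r)<a$. By symmetry $a<L(s)$, and Theorem 1 applies. □

For Theorem 3 we need some terminology. Say that $F$ *skips* $(r,s)$ if $\underline F_a^{[r]}(x)<x$ and $\overline F_a^{[s]}(y)>y$ for some $a,x,y$. This condition is open in the uniform topology. It gives $Rot(F_a)\supset[r,s]$, so $\Lambda(F)$ misses $(r,s)$ by monotonicity in $a$.

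A *pair* $(G,J)$ consists of a homeomorphic lift and an interval $J=(u,v)$. It *covers* $(r,s)$ if $G_a^{[r]}(u)<v$ and $G_a^{[s]}(v)>u$ for some $a$. Both monotone bounds of a bimodal $F$ are constant on $[C,K]$, so
$$\text{if }\underline F\le G\le\overline F\text{ and }(G,(C,K))\text{ covers }(r,s),\text{ then }F\text{ skips }(r,s).\tag{5}$$

For $t=r\oplus s$, a *$t$-tiling* is a pair with $G^{[r]}(u)=v$ and $G^{[s]}(v)=u$. Then $u$ and $v$ are consecutive points of a $t$-cycle. The *last tile* is $P=G^{-1}(J)$. A pair $(G',J')$ is *$\eta$-close* to the tiling if the ends of $J'$ are within $\eta$ of those of $J$, and $|G'-G|<\eta$ outside the $\eta$-neighborhood of $P+\mathbb Z$. The tiling *firmly covers* an interval if, for some $\eta>0$, all $\eta$-close pairs cover it. All modifications of lifts below are extended periodically.

**Lemma 2.** *For each $t=r\oplus s$ there is a $t$-tiling that firmly covers every interval between consecutive ancestors of $t$, other than $(r,s)$.*

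*Proof.* For $t=\frac12$ take $G(x)=x+\frac12$ and $J=(0,\frac12)$. By induction and symmetry it suffices to pass from a $t$-tiling $(G,J)$ to an $(r\oplus t)$-tiling $(G',J')$ that is arbitrarily close to it, has last tile $P'\subset P$, and firmly covers $(t,s)$. The earlier intervals then remain firmly covered.

Write $P=(\alpha,\beta)$. For small $\epsilon>0$ put
$$H=G-\epsilon,\qquad w=H^{[r]}(u),\qquad \alpha'=H^{-1}H^{[t]}(w),\qquad\beta'=H^{-1}(w).$$
Since $w<v$, we have $H^{[s]}(w)<u$, and so $H^{[t]}(w)<w$. Thus $\alpha'<\beta'\le\beta$, and both points tend to $\beta$ as $\epsilon\to0$. Let $G'$ equal $H$ outside $(\alpha,\beta')$, and let it be affine on $[\alpha,\alpha']$ and on $[\alpha',\beta']$, with $G'(\alpha')=u$. It is increasing because $H(\alpha)<u<w$.

The first $q(r)+q(t)$ steps of the $H$-orbit of $u$ follow the old cycle closely from the left. Before reaching $\alpha'$, this orbit comes near $\overline P$ modulo 1 only twice: once at $\beta'$ and once to the left of $\alpha$. So it is unchanged up to $\alpha'$. Hence $G'$ and $J'=(u,w)$ form an $(r\oplus t)$-tiling, with $P'=(\alpha',\beta')$.

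Let $(\tilde G,(\tilde u,\tilde v))$ be $\eta$-close to this tiling, and let $z$ be a point of the old cycle. As $\epsilon,\eta\to0$ and $x\to z$, we have $\tilde G(x)\to G(z)$ if $z\notin\beta+\mathbb Z$, and $\limsup\tilde G(x)\le G(z)$ in all cases. Therefore $\tilde G_a^{[t]}(\tilde u)<\tilde v$ whenever $a,\epsilon,\eta$ are small enough. Fix such an $a>0$. The points $G^i(v)$, $0\le i<q(s)$, avoid $\beta+\mathbb Z$, so $\tilde G^{[s]}(\tilde v)\to u$. For small $\epsilon$ and $\eta$ this gives $\tilde G_a^{[s]}(\tilde v)\ge\tilde G^{[s]}(\tilde v)+a>\tilde u$. Thus $(t,s)$ is firmly covered. □

*Proof of Theorem 3.* (i) By symmetry assume that the older parent $r$ of $m$ is its left parent. Let $s$ be the right parent of $r$, or $s=1$ if $r=0$, and put $t_i=ir\oplus s$. Then $m=t_N$ for some $N\ge1$, and $\mathcal P(m)$ consists of $m$ and the ancestors of $t_1$.

Take a $t_1$-tiling $(G,(u,v_0))$ from Lemma 2, with last tile $P$. We shall change $G$ only in a small neighborhood of $P$, and take $C$ close to $u$ and $K$ close to $v_0$. By (5) and Theorem 2, it then suffices to lock $m$ and to skip intervals whose union is $(r,s)\setminus\{m\}$.

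*Construction of $G$.* Fix $u<c<c'<v_0$. Take $v$ slightly larger than $v_0$, and define $a_1<0$ by $G_{a_1}^{[s]}(v)=u$. We choose $a_1>a_2>\dots>a_N$, all close to $0$, and modify $G$ in stages so that
$$G_{a_i}^{[t_{i-1}]}(v)=u,\qquad w_i:=G_{a_i}^{[r]}(u)\in(c',v),\tag{6}$$
with all intermediate points of these two orbit segments outside $[u,v]+\mathbb Z$. This holds for $i=1$.

Given stage $i$, put
$$P_i=(\alpha_i,\beta_i)=G_{a_i}^{-1}\big((u,w_i)\big),\qquad \gamma_i(x)=G_{a_i}^{-1}G_{a_i}^{[t_i]}(x)\quad\text{for }x\in[u,w_i].$$
Since $G_{a_i}^{[t_i]}(v)=w_i$, we have $\gamma_i(x)<\beta_i$. Changes of $G$ inside $P_i$ do not affect (6). By Lemma 1, applied to $[u,w_i]$ and $t_i=r\oplus t_{i-1}$, they do not affect $\gamma_i$ either.

If $i<N$, take $a_{i+1}$ slightly less than $a_i$ and put
$$\alpha_{i+1}=G_{a_{i+1}}^{-1}G_{a_{i+1}}^{[t_i]}(v),\qquad\beta_{i+1}=G_{a_{i+1}}^{-1}G_{a_{i+1}}^{[r]}(u).$$
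These points tend to $\beta_i$ as $a_{i+1}\to a_i$, so we can arrange that
$$\max(\alpha_i,\gamma_i(c'))<\alpha_{i+1}<\beta_{i+1}\le\beta_i .$$
Redefine $G$ on $(\alpha_i,\beta_{i+1})$ so that $G_{a_{i+1}}(\alpha_{i+1})=u$. Before reaching $\alpha_{i+1}$, the $G_{a_{i+1}}$-orbit of $v$ comes near $\overline{P_i}$ only once. It is then at or to the left of $\alpha_i$, and its next point is strictly to the left of $u$. So stage $i+1$ is achieved, with $P_{i+1}\subset P_i$ and with $w_{i+1}$ slightly less than $w_i$.

After stage $N$, choose $a_*<a_N$ so close to $a_N$ that $G_{a_*}^{[m]}(v)>c$. Choose $K$ and $y$ with
$$\max\big(c',\,w_N-(a_N-a_*)\big)<K<y<w_N .$$
In the original tiling $G^{[r]}(c)>v_0$, and the points $G^k(c)$, $0\le k<q(r)$, avoid $\overline P+\mathbb Z$. Hence $G_{a_N}^{[r]}(c)>v$, provided $v-v_0$ and the $a_i$ were small enough. So $G_{a_N}^{[m]}(c)>u$, and $\gamma_N(c)\in P_N$. As a last change, raise $G$ on $P_N$ so that $G_{a_N}^{[m]}(c)>y$.

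*Construction of $F$.* For $C\in(u,c)$, still to be chosen, let $\phi$ be the lift that is the identity on $[v,u+1]$ and is piecewise linear on $[u,v]$ with vertices
$$(u,u),\ (C,v),\ (K,u),\ (y,c),\ (w_1,c'),\ (v,v).$$
Then $F=G\circ\phi$ is bimodal with $J=(u,v)$, and $\underline F\le G\le\overline F$. Note that $\underline F$ does not depend on $C$.

Lemma 1, applied to $[u,w_N]$ and to $[c,v]$, shows that $G_{a_N}^k(c)$ misses the fold for $0<k<q(m)$. Together with (6) this gives
$$\underline F_{a_N}^{[m]}(y)=G_{a_N}^{[m]}(c)>y,\qquad\overline F_{a_N}^{[m]}(v)=w_N<v .$$
So $F_{a_N}$ is $m$-locked. Also $F$ skips $(r,m)$, because
$$\underline F_{a_*}^{[r]}(K)\le w_N-(a_N-a_*)<K,\qquad\overline F_{a_*}^{[m]}(C)\ge G_{a_*}^{[m]}(v)>C .$$
For $1\le i<N$ we have
$$\underline F_{a_i}^{[t_{i+1}]}(K)=\underline F_{a_i}^{[t_i]}(w_i)\le G_{a_i}^{[t_i]}(c')<G_{a_i}(\alpha_{i+1})=u+a_i-a_{i+1}<K,$$
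while $\underline F_{a_N}^{[t_N]}(K)\le G_{a_N}^{[t_{N-1}]}(w_N)<u<K$. The left sides remain less than $K$ when each $a_i$ is replaced by a slightly larger $a_i'$. By (6) the numbers $G_{a_i'}^{[t_{i-1}]}(v)$ exceed $u$. Choose $C$ below all of them and close to $u$. Then $\overline F_{a_i'}^{[t_{i-1}]}(C)>C$. So $F$ skips $(t_N,t_{N-1})$ and each $(t_{i+1},t_{i-1})$ with $1\le i<N$. The union of these intervals is $(m,s)$, and therefore $\Lambda(F)=\mathcal P(m)$.

This conclusion rests on Theorem 2 and finitely many strict inequalities for the monotone bounds. It therefore holds for all nearby bimodal lifts. Approximate $F$ uniformly by a smooth bimodal lift with just two critical points per period, both non-degenerate. Then approximate that lift in $C^2$ by $x$ plus a trigonometric polynomial.

(ii) Choose an ancestor $t=r\oplus s$ of $\omega$ with $(r,s)\subset W$, and a $t$-tiling $(G,J)$ from Lemma 2. No fraction in $(r,s)$ has denominator less than $q=q(t)$. So the numbers $i\omega-k$, for $0\le i<q$ and $k\in\mathbb Z$, are ordered like the numbers $it-k$.

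Carry out Denjoy's construction, blowing up each $i\omega$ to an open interval $J_i$. For $0\le i<q$ let $J_i$ be the tile $G^i(J)$, slightly shrunk, and put everything else in the small remaining spaces. For $0\le i\le q-2$ choose the homeomorphism $J_i\to J_{i+1}$ close to $G$. The resulting lift $G'$ has rotation number $\omega$, and $(G',J_0)$ is as close to the tiling as we wish.

Write $J_0=(u',v')$ and take $C,K\in J_0$ close to $u',v'$. Let $F=G'\circ\phi$, where $\phi$ now has the vertices $(u',u'),(C,v'),(K,u'),(v',v')$. The orbit of $u'$ misses the fold, so $F$ is $\omega$-locked. Now apply (5) and Theorem 2. □

We now prepare for Theorem 4. Let $F_a$ be $t$-locked, with $t=r\oplus s$, and let $G$ be a filling between the monotone bounds. Then $\rho(G_a)=t$, and
$$\text{a $t$-cycle of $G_a$ has at most one point in $[u,K]$ and at most one in $[C,v]$.}\tag{7}$$
Indeed, consecutive points $x_0<x_1$ in $[u,K]$ would give $\underline F_a^{[r]}(x_1)=\underline F_a^{[r]}(x_0)\le x_1$, so that $\rho(\underline F_a)\le r$. The other half is symmetric.

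**Lemma 3.** *Let $F$ be bimodal and $C^1$, with no critical points modulo 1 other than $C$ and $K$, and let $t=r\oplus s$. Suppose either that $F_a$ is $t$-locked and $a\notin E_t$, or that $t$ is of type (1) and $E_t=\{a\}$. Then there is a non-degenerate interval $I=[x',x]$, with $x\in\overline J$, such that:*

(a) *$F_a^{[t]}$ fixes $x'$ and $x$, with derivative at least 1 at both;*

(b) *$F'>0$ on the intervals $F_a^i(I)$, $0\le i<q(t)$, and at most two of them meet $\overline J+\mathbb Z$;*

(c) *$G_a^{[r]}(x')>u$ for every filling $G$.*

*Proof.* Consider the first case. If $\overline F_a^{[t]}-\mathrm{id}$ is somewhere negative, take the right end of a maximal interval on which it is negative. Otherwise take any of its zeros. At this point $\overline F_a^{[t]}$ has difference quotients at least 1 on one side, so its cycle avoids the flat piece on that side. We obtain a common cycle of $\overline F_a$ and $F_a$ that misses $(C,v)$ and has multiplier at least 1 for $F_a$. It is not clear, so by (7) it has exactly one point $x$ in $J$, and $x<C$. Symmetrically there is a cycle of multiplier at least 1 with exactly one point $y$ in $J$, and $y>K$.

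We have $F(x)<F(y)$, because the remaining steps of both cycles take place off the fold. So both are cycles of one filling, and they alternate by Fact 2. Let $x'$ be the predecessor of $y$ in its cycle. The two cycles cut the circle into $2q(t)$ arcs, one of which is $[x,y]$ and has $[C,K]$ in its interior. The images of $I=[x',x]$ are every second arc, and only the two adjacent to $[x,y]$ meet $\overline J$. Also $G_a^{[r]}(x')=y$. This proves (a)–(c).

In the second case $a$ is the parameter $U$ from the proof of Theorem 1, at which $u$ is periodic with successor greater than $v$. For $\xi$ slightly less than $u$, the parameter making $\xi$ a point of a $t$-cycle of a fixed filling is close to $U$. That cycle is therefore clear, and the parameter must equal $a$. So $F_a^{[t]}$ is the identity on a short interval $I=[x',u]$, which satisfies (a)–(c). □

If $SF<0$, then such an interval contradicts Fact 4, since $(F_a^{[t]})'$ would exceed 1 throughout its interior. Thus Theorem 1 and Lemma 3 contain the negative Schwarzian case.

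For Theorem 4 we use the method of real bounds of Świątek and Herman [S, H]. The shortest-interval argument, the derivative bound, and the idea that deep return maps acquire negative Schwarzian all come from the theory of critical homeomorphisms; see [dFdM, EdFG]. We need the estimates for fillings with rational rotation number, uniformly in $|J|$, so we prove them.

*Proof of Theorem 4.* The constants $D$, and those implied by $\lesssim$ and $\asymp$, depend only on $F_*$ and remain valid when $\mathcal U$ is shrunk. Put $\sigma=|J|$, which tends to 0 as $\mathcal U$ shrinks.

*Step 1: local estimates.* On a fixed neighborhood of the critical point of $F_*$, we may assume that $F'''$ is within one percent of a constant $2\kappa>0$. Outside its translates, $F'$ is bounded below. Within it, $F'$ is convex with minimum at some $x_0\in(C,K)$, and $F'(x)/((x-C)(x-K))\asymp1$. Integration gives $C-u\asymp K-C\asymp v-K\asymp\sigma$.

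Let $G$ be the filling that is affine on $J$. Since $F$ is concave on $[u,C]$ and convex on $[K,v]$, we have $\underline F\le G\le\overline F$. Derivatives of $G$ are taken from the right. With $d(x)=\sigma+\operatorname{dist}(x,x_0+\mathbb Z)$,
$$G'\asymp d^2,\qquad |F'|\lesssim d^2,\qquad SF\le D-d^{-2}\ \text{ wherever }F'>0.\tag{8}$$
For the last inequality, put $z=|x-x_0|$ in the neighborhood above. There $F'\le1.01\kappa z^2$, $|F''|\ge1.98\kappa z$ and $F'''\le2.02\kappa$, so $SF\le-z^{-2}$. Elsewhere $SF$ is bounded.

By (8), the mean slope of $G$ on an interval $T$ is comparable to $\max_Td^2$. It follows that $|G(T)|\gtrsim|T|^3$ for $|T|\le1$, and that $G$ multiplies every cross-ratio $\chi$ by at most a constant. Suppose the four points span an interval $T$ with no end of the fold in its interior. Then the factor is at most $e^{D|T|}$. This is clear inside the fold. Outside it, for short $T$, write $F=(F\circ\psi^{-1})\circ\psi$ with $\psi(x)=\tan(k(x-x_1))$, where $k$ is a constant with $S\psi=2k^2\ge SF$, and use Fact 4. Consequently,
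$$G_a^i\text{ multiplies }\chi\text{ by at most a constant}\tag{9}$$
whenever $T,\dots,G_a^{i-1}(T)$ overlap on the circle with bounded multiplicity.

*Step 2: real bounds.* Let $\rho(G_a)=t=p/q$ and $n=n(t)$, and fix a $t$-cycle of $G_a$. In the notation of Fact 3, for $-1\le j<n$ put
$$g_j=G_a^{q_j}-p_j,\qquad\ell_j(x)=|g_j(x)-x|>0 .$$
Call the interval between $x$ and $g_j(x)$ a *$j$-interval*. The map $g_j$ shifts the gaps by $e_j$ places. So a $j$-interval lies in $e_j+1$ consecutive gaps, and two adjacent $j$-intervals together contain $e_j$ consecutive gaps. By Fact 3, (9) applies for $j\ge0$ when $T$ lies in three adjacent $j$-intervals and $i\le2q_{j+1}$.

We claim that
$$\text{intersecting $j$-intervals have comparable lengths.}\tag{10}$$
This is trivial for $j=-1$. Otherwise write $g=g_j$, and let $\chi(x)$ be the cross-ratio of $g^{-1}x,x,gx,g^2x$. A bound $\chi(x)\gtrsim1$ implies $\ell_j(g^{\pm1}x)\gtrsim\ell_j(x)$. Let $z$ minimize $\ell_j$, so that $\chi(z)\ge\frac14$. By (9), $\chi(g^{-k}z)\gtrsim1$ for $0\le k\le5$, and hence $|g^{-5}z-z|\lesssim\ell_j(z)$.

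Given any $x$, Fact 3 provides $i\le2q_{j+1}$ with $G_a^i(x)$ between $g^{-4}z$ and $g^{-2}z$ modulo 1. The three intervals defining $\chi(G_a^ix)$ lie between $g^{-5}z$ and $z$, and each has length at least $\ell_j(z)$. So $\chi(x)\gtrsim\chi(G_a^ix)\gtrsim1$. Adjacent $j$-intervals are therefore comparable, and (10) follows.

Since $e_j>2e_{j+2}$, the point $g_{j+2}^2(x)$ lies between $x$ and $g_j(x)$. By (10), there is a constant $\lambda<1$ with $\ell_{j+2}\le\lambda^2\ell_j$. As $\ell_{-1},\ell_0\le1$,
$$\ell_{n-1}\lesssim\lambda^n.\tag{11}$$
Next apply (9) to $x$, $x+h$, and the first two points to the right of $x$ in its full $g_j$-orbit. Letting $h\downarrow0$ and using (10), we get
$$(G_a^i)'(x)\lesssim\ell_j(G_a^ix)/\ell_j(x)\qquad(0\le i\le q_{j+1}).\tag{12}$$
This too is trivial for $j=-1$.

For a lower bound, let $\epsilon$ be a small constant, let $0\le j<n$, put $\ell=\ell_{j-1}(u)$, and suppose $\sigma\le\epsilon\ell$. Let $|x-u|\le\epsilon\ell$. The point $g_j(x)$ lies between $x$ and $g_{j-1}^{-1}(x)$, so $\ell_{j-1}(g_jx)\asymp\ell_{j-1}(x)\asymp\ell$. Also $\ell_{j-1}(G_ax)\gtrsim\ell^3$ by Step 1. Hence (8) and (12) give
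$$g_j'(x)=G'(x)\,(G_a^{q_j-1})'(G_ax)\lesssim(\epsilon\ell)^2\,\ell/\ell^3=\epsilon^2 .$$
Fix $\epsilon$ so that this makes $g_j'(x)\le\frac12$. Since $g_j$ has no fixed point, it cannot map $[u-\epsilon\ell,u+\epsilon\ell]$ into itself. Thus $\ell_j(u)\ge\epsilon\ell/2$. With $\theta=\epsilon/2$, induction from $\ell_{-1}=1$ yields
$$\sigma\le\theta^n\ \Longrightarrow\ \ell_{n-1}(u)\ge\theta^n.\tag{13}$$

From now on write $\ell=\ell_{n-1}$. The gaps are $(n-1)$-intervals. So $\ell(x)$ is comparable to the length of any gap within a bounded number of gaps from $x$.

*Step 3: proof of (ii).* If $F_a$ is $t$-locked, then by (7) the interval $J$ lies in three consecutive gaps, and (11) gives $\sigma\lesssim\lambda^n$. Conversely, choose $a$ with $G_a^{[t]}(u)=u$, and use the cycle of $u$. If $\sigma\le D^{-1}\theta^n$ with $D$ large, then by (13) the gap starting at $u$ is longer than $\sigma$. So the cycle is clear.

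*Step 4: proof of (i).* We show that the interval $I=[x',x]$ of Lemma 3 cannot exist. Suppose it does. Then $F_a$ is $t$-locked, so Step 2 applies. By (7) and Lemma 3(c), the set $I\cup\overline J$ lies in a bounded number of consecutive gaps. Hence $d(\xi)\lesssim\ell(\xi)$ for $\xi\in I$.

Put $\xi_i=F_a^i(\xi)$. There are at most two times $i<q$ at which $\xi_i\in\overline J+\mathbb Z$. At these times $F'(\xi_i)\lesssim G'(\xi_i)$, and $\xi_{i+1}$ and $G_a(\xi_i)$ lie in the same translate of $G_a(\overline J)$, so they are a bounded number of gaps apart. At all other times $F=G$ near $\xi_i$. Cutting the orbit at the exceptional times and using (12), we obtain
$$0<(F_a^{k-i})'(\xi_i)\lesssim\ell(\xi_k)/\ell(\xi_i)\qquad(0\le i\le k\le q).\tag{14}$$
Moreover $\xi_i$ stays within a bounded number of gaps of $G_a^i(\xi)$, which visits each gap modulo 1 once for $0\le i<q$. So $\sum_{i<q}\ell(\xi_i)\lesssim1$, and $\sum_{i<q}\ell(\xi_i)^2\lesssim\lambda^n$ by (11). The chain rule, (8) and (14) now give
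$$SF_a^{[t]}(\xi)\le-d(\xi)^{-2}+D\sum_{i<q}\big((F_a^i)'(\xi)\big)^2\le d(\xi)^{-2}(D'\lambda^n-1).$$
This is negative on $I$ if $n$ exceeds some $n_0$ depending only on $F_*$, and then Lemma 3(a) contradicts Fact 4.

So $n\le n_0$. Shrink $\mathcal U$ so that $\sigma\le\theta^{n_0}$. By (13), $\ell(x)\asymp\ell(u)\ge\theta^{n_0}$. Also $\ell(F_ax)\asymp\ell(G_ax)\gtrsim\ell(x)^3$. By (8) and (14),
$$(F_a^{[t]})'(x)\lesssim\sigma^2\,\ell(x)/\ell(F_ax)\lesssim\sigma^2\theta^{-2n_0}.$$
For small $\mathcal U$ the derivative is less than 1, again contradicting Lemma 3(a).

Thus neither hypothesis of Lemma 3 can hold, and (i) follows from Theorem 1. For the ancestors $0$ and $1$, note that $F'(v)<1$. So $x-F(x)$ is not constant on $[v,u+1]$, and $E_0$ and $E_1$ have positive length. □

*Proof of Corollary 1.* For $b$ slightly above 1 we have $|J|\asymp K-C\asymp\sqrt{b-1}$, so Theorem 4(ii) gives the lower bound. For large $n(t)$ it also shows that the $t$-locking region misses a line $b=1+D\lambda^{2n(t)}$. The region is connected [EKT, Corollary C], so it lies below that line. For the remaining values of $n(t)$, enlarge $D$: all the heights $h_t$ are bounded, since non-integer locking requires $F(C)-F(K)<1$. □
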